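\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Large deviations for invariant measures of SPDEs with two
reflecting walls and arbitrarily many equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the invariant measures of a
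stochastic heat equation with multiplicative space-time white noise and two
reflecting walls. When the drift and the walls are smooth, nothing is assumed
about the noiseless dynamics, which may have uncountably many inequivalent
equilibria. Two classes of Lipschitz drifts are also covered.
\end{abstract}

\section{Introduction}

We study the reflected stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\begin{gathered}
\partial_tu_\eps=\partial_x^2u_\eps-\alpha u_\eps+f(x,u_\eps)
+\eps\sigma(x,u_\eps)\dot W+\eta_\eps-\xi_\eps,\\
K_1(x)\le u_\eps(x,t)\le K_2(x),
\end{gathered}
\end{equation}
for $x\in[0,1]$ and $t\ge0$, with Neumann boundary conditions. The noise
$\dot W$ is white in space and time, and $\sigma$ is Lipschitz and
nondegenerate. The random measures $\eta_\eps$ and $\xi_\eps$ act on the lower
and the upper wall and keep the solution between them.

Equations with one wall were solved by Nualart and Pardoux \cite{NP},
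Donati-Martin and Pardoux \cite{DP}, and Xu and Zhang \cite{XZ}. For two walls
see Otobe \cite{O} and Yang and Zhang \cite{YZ1,YZ2}. Zhang \cite{Z} proved a
large deviation principle (LDP) for the invariant measures $\mu_\eps$ of
\eqref{spde} when $K_1<0<K_2$, the walls belong to $H^2$, and
\begin{equation}\label{H}
f(x,0)=0,\qquad |f(x,y)-f(x,\hat y)|\le c|y-\hat y|\quad\text{with }c<\alpha .
\end{equation}
Condition \eqref{H} makes the noiseless equation a contraction with
equilibrium $0$.

Without reflection, the case of one attracting equilibrium goes back to Sowers
\cite{S} and Cerrai and R\"ockner \cite{CR}. Bai, Feng and Zhao \cite{BFZ}
recently gave a general criterion for this case which needs no contraction.
Several equilibria are allowed in the theory of Freidlin and Wentzell
\cite[Chapter 6]{FW}, provided that they form finitely many classes.
Martirosyan \cite{M} extended that theory to a wave equation with finitely
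many equilibria, and Farfan, Landim and Tsunoda \cite{FLT} to a particle
system with finitely many classes. We know of no LDP for the invariant
measures of a nonreversible SPDE that dispenses with such a hypothesis.

Our aim is to remove \eqref{H} without assuming anything about the equilibria.
We prove the LDP, with an explicit rate function, in each of the following
cases (Theorem \ref{main}).
\begin{itemize}
\item The drift $f$ and the walls are smooth. There is no other condition.
\item The drift is Lipschitz with $\partial_yf\le c<\alpha+4\pi^2$, and the
walls are merely continuous.
\item The drift is any Lipschitz function of $y$ alone, and the walls are
constant.
\end{itemize}
The second case contains the theorem of \cite{Z}. For arbitrary Lipschitz
drifts and continuous walls we obtain upper and lower bounds that match up to
an explicit error (Theorem \ref{bounds}). We do not know whether the full LDP
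holds for all such data.

The proof has two parts. We first show that the rate function of any
subsequence of $(\mu_\eps)$ satisfies a balance equation. This strategy is
that of Puhalskii \cite{P}; see also \cite{BS}. The balance equation has only
one solution if the set of equilibria has zero one-dimensional Hausdorff
content with respect to the quasipotential. The second part proves that this
content vanishes. It is a statement of Sard type, modelled on results of Bates
\cite{Ba} and of Fathi, Figalli and Rifford \cite{FFR} in finite dimensions.
The walls cause the main difficulty here. They cut an equilibrium into arcs
that can vary independently, and they make the stationary problem nonsmooth
even for smooth data.

Section 2 lists the assumptions, and Section 3 treats the obstacle problem.
Section 4 studies the skeleton equation and constructs the rate functional.
Exponential tightness is proved in Section 5, and the results are stated in
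Section 6. Section 7 gives the lower and upper bounds. Sections 8 and 9
estimate the size of the set of equilibria.

\section{Reflected SPDEs}

The following conditions are in force throughout, with $\alpha\in\R$ and
$0<\eps\le1$.
\begin{itemize}
\item[(K)] $K_1,K_2\in C([0,1])$ and $K_1<K_2$.
\item[(F1)] $f,\sigma:[0,1]\times\R\to\R$ are bounded, Borel, and Lipschitz in
the second variable, uniformly in the first.
\item[(F2)] $|\sigma|\ge m$ for some $m>0$.
\end{itemize}
Put $b(x,y)=f(x,y)-\alpha y$, and fix a number $\Lambda>0$ such that
\begin{equation}\label{Lam}
(b(x,y)-b(x,\hat y))(y-\hat y)\le\Lambda(y-\hat y)^2
\quad\text{for }y,\hat y\in[K_1(x),K_2(x)].
\end{equation}
We write $b(z)$ and $\sigma(z)$ for the functions $b(\cdot,z(\cdot))$ and
$\sigma(\cdot,z(\cdot))$. The supremum norm on $[0,1]$ is $\|\cdot\|$, and the
norm of $L^2(0,1)$ is $|\cdot|$. The state space is
\[
E=\{z\in C([0,1]):K_1\le z\le K_2\},
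\]
with the supremum metric. Let $\cC_T=C([0,1]\times[0,T])$, with supremum norm
$\|\cdot\|_T$, and let $L^2_T=L^2([0,1]\times[0,T])$.

\begin{definition}\label{sol}
A solution of \eqref{spde} starting at $z\in E$ is a continuous adapted
$E$-valued process $u=u_\eps^z$ with $u(0)=z$, together with adapted positive
measures $\eta,\xi$ on $[0,1]\times\R_+$, with the following properties. The
measures are finite on bounded sets and are carried by $\{u=K_1\}$ and
$\{u=K_2\}$ respectively. Equation \eqref{spde} holds when integrated in time
and against any smooth $\phi$ with $\phi'(0)=\phi'(1)=0$.
\end{definition}

Let $G_t$ be the Neumann heat semigroup and $(G*g)(t)=\int_0^tG_{t-s}g(s)\,ds$.
The operator $G*$ is compact from $L^2_T$ to $\cC_T$, and the kernel satisfies
$|G_t(x,\cdot)|^2\le C_Tt^{-1/2}$ for $t\le T$; see \cite{W}.

\section{Deterministic obstacle problems}

To express the Neumann condition we extend functions of $x$ evenly to the
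circle $\R/2\mathbb Z$. Let $v\in\cC_T$ with $v(0)\in E$. We say that
$u\in C([0,T];E)$ solves the obstacle problem for $v$ if $u(0)=v(0)$ and the
distribution $D=(\partial_t-\partial_x^2)(u-v)$ satisfies
\begin{equation}\label{obs}
D\ge0\ \text{ on }\{u<K_2\},\qquad D\le0\ \text{ on }\{u>K_1\}.
\end{equation}
This is equivalent to $D=\eta-\xi$ with measures as in Definition \ref{sol}.
Indeed, a nonnegative distribution is a measure. The two contact sets are
disjoint and compact, so the masses are bounded by testing with smooth
functions that separate them.

Define a convex lower semicontinuous function on $L^2(0,1)$ by
$\Phi(z)=\frac12|z'|^2$ for $z\in E\cap H^1$ and $\Phi=\infty$ elsewhere. By
\cite[Theorem 3.6]{Br}, for $z\in E$ and $g\in L^2_T$ the problem
\begin{equation}\label{incl}
\dot u+\partial\Phi(u)\ni g,\qquad u(0)=z,
\end{equation}
has a unique strong solution, continuous in $L^2$ with respect to the data. On
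compact subintervals of $(0,T]$, $\dot u$ is square integrable and $\Phi(u)$ is
absolutely continuous, with $\frac d{dt}\Phi(u)=\langle g-\dot u,\dot u\rangle$.
If $z\in H^1$, this holds on $[0,T]$.

The next result is known for regular walls \cite{O,YZ1}.

\begin{prop}\label{gamma}
The obstacle problem has a unique solution $\Gamma(v)$, and
\begin{equation}\label{lip}
\|\Gamma(v)-\Gamma(\tilde v)\|_T\le2\|v-\tilde v\|_T .
\end{equation}
If $v=Gz+G*g$ with $z\in E$ and $g\in L^2_T$, then $u=\Gamma(v)$ solves
\eqref{incl}, and
\begin{equation}\label{smooth}
\Phi(u(t))\le C\Big(1+\int_{t-1}^t|g|^2ds\Big),\qquad t\ge1,
\end{equation}
with $C$ independent of $z$.
\end{prop}

\begin{proof}
Let $u,\tilde u$ be solutions for $v,\tilde v$. Put $k=\|v-\tilde v\|_T$ and
$w=(u-v)-(\tilde u-\tilde v)$. On the open set $\{w>k\}$ we have $u>\tilde u$,
hence $u>K_1$ and $\tilde u<K_2$. So $(\partial_t-\partial_x^2)w\le0$ there.
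Since $w(0)=0$, the maximum principle gives $w\le k$. By symmetry we obtain
uniqueness and \eqref{lip}.

If $z\in E\cap H^1$, the solution of \eqref{incl} is bounded in $H^1$ and
therefore belongs to $\cC_T$. The inclusion then gives \eqref{obs} for
$v=Gz+G*g$. Such functions $v$ are dense among those with $v(0)\in E$, and
\eqref{obs} is preserved by uniform limits. This proves existence and, by
approximating $z$, the identification with \eqref{incl}.

Finally fix $z_0\in E\cap H^1$. We have
$\Phi(u)\le\Phi(z_0)+\langle g-\dot u,u-z_0\rangle$. As $E$ is bounded, this
gives $\int_{t-1}^t\Phi(u)\,ds\le C(1+\int_{t-1}^t|g|\,ds)$. Combine this with
$\frac d{dt}\Phi(u)\le\frac14|g|^2$ to get \eqref{smooth}.
\end{proof}

Equation \eqref{spde} now reads
\begin{equation}\label{mild}
\begin{gathered}
u=\Gamma\big(Gz+G*b(u)+\eps Z(u)\big),\\
Z(u)(x,t)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\sigma(y,u(y,s))\,W(dy,ds).
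\end{gathered}
\end{equation}
For large $p$ one has the standard bound
$\mathbb E\|Z(u)-Z(\tilde u)\|_t^p\le C_T\int_0^t\mathbb E\|u-\tilde u\|_s^p\,ds$
for $t\le T$. With \eqref{lip}, Picard iteration as in \cite{XZ,YZ1} shows that
\eqref{mild} has a unique solution, which is a Feller Markov process on $E$.

\section{Skeleton equations and rate functional}

For $z\in E$, $h\in L^2_T$ and $w\in\cC_T$ with $w(0)=0$, consider
\begin{equation}\label{skel}
u=\Gamma\big(Gz+G*[b(u)+\sigma(u)h]+w\big).
\end{equation}
The Cauchy--Schwarz inequality gives
\[
\|G*(\phi h)\|_t^2\le C_T|h|^2_{L^2_T}\int_0^t(t-s)^{-1/2}\|\phi\|_s^2\,ds .
\]
By iteration and Gronwall's lemma, \eqref{skel} has a unique solution
$\Psi(z,h,w)$, which is Lipschitz in $(z,w)$ uniformly for bounded $h$. If
$h_n\to h$ weakly and $u=\Psi(z,h,w)$, then
$u=\Psi(z,h_n,w+G*[\sigma(u)(h-h_n)])$, and the added term tends to $0$. So
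$\Psi$ is jointly continuous when $h$ ranges over a ball with the weak topology.

We call $u=\Psi(u(0),h,0)$ a \emph{path with control} $h$. The action and the
quasipotential are
\begin{align*}
I_T(u)&=\min\{\tfrac12|h|^2_{L^2_T}:u=\Psi(u(0),h,0)\},\\
V(z,w)&=\inf\{I_T(u):T>0,\ u(0)=z,\ u(T)=w\},
\end{align*}
with $\min\emptyset=\infty$. The action is additive in time, so $V$ satisfies
the triangle inequality. Put
\[
U(z)=\Phi(z)-\int_0^1\!\!\int_0^{z(x)}b(x,y)\,dy\,dx,\qquad
\partial U(z)=\partial\Phi(z)-b(z).
\]
The set of \emph{equilibria} is $S=\{z\in E\cap H^1:0\in\partial U(z)\}$. It is
closed, and bounded in $H^1$ by \eqref{smooth}. Hence it is compact in $E$.
Along a path with control $h$ we have $p:=\sigma(u)h-\dot u\in\partial U(u)$ and
$\frac d{dt}U(u)=\langle p,\dot u\rangle$. Therefore, for $0<s<t$,
\begin{equation}\label{energy}
\int_s^t|\sigma(u)h|^2=\int_s^t\big(|\dot u|^2+|p|^2\big)+2U(u(t))-2U(u(s)).
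\end{equation}

\begin{lemma}\label{catch}
Let $u$ be a path on $[0,1]$ with control $h$. Let $z\in E$ and
$\delta=\|z-u(0)\|$. There is a path on $[0,1]$ from $z$ to $u(1)$ whose
control satisfies $|\tilde h|_{L^2_1}\le(1+C\delta)|h|_{L^2_1}+C\delta$.
\end{lemma}

\begin{proof}
Let $g=b(u)+\sigma(u)h$. Solve
\[
\dot{\tilde u}+\partial\Phi(\tilde u)\ni g+e,\qquad
e(t)=\frac{u(t)-\tilde u(t)}{1-t},\qquad\tilde u(0)=z,
\]
on $[0,1)$. This is possible because $e$ is a Lipschitz perturbation on each
compact subinterval. Monotonicity of $\partial\Phi$ gives
$\frac d{dt}|\tilde u-u|^2\le-2|\tilde u-u|^2/(1-t)$. Hence
$|\tilde u(t)-u(t)|\le(1-t)\delta$ and $|e(t)|\le\delta$. Thus
$\tilde u=\Gamma(Gz+G*(g+e))$ extends to $t=1$, with $\tilde u(1)=u(1)$, and
$\|\tilde u-u\|_1\le C\delta$ by \eqref{lip}. Take
$\tilde h=(g+e-b(\tilde u))/\sigma(\tilde u)$ and use (F1) and (F2).
\end{proof}

Since $E$ is bounded, the lemma implies
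\begin{align}
V(z,u(T))&\le I_T(u)+C(1+I_T(u))\|z-u(0)\|,&&T\ge1,\label{start}\\
V(z,w)&\le C(\|z-w\|+|p|)^2,&&p\in\partial U(w).\label{quad}
\end{align}
For \eqref{quad}, use the constant path $w$ with control $p/\sigma(w)$. In
particular $V(z,w)\le C\|z-w\|^2$ for $w\in S$. So $V$ is finite and continuous
on $S\times S$, and vanishes on the diagonal.

\begin{lemma}\label{near}
The set $S$ is not empty. For all $\rho,R>0$ there is an integer $n$ such that
$I_{n+1}(u)\le R$ implies $\dist(u(j),S)<\rho$ for some $j\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $u_n$ be paths with $I_{n+1}(u_n)\le R$. By \eqref{smooth}, the functions
$u_n(t)$, $t\ge1$, are bounded in $H^1$. By \eqref{energy} there is
$j_n\in\{1,\dots,n\}$ with
$\int_{j_n}^{j_n+1}(|\dot u_n|^2+|p_n|^2)\le C/n$. Choose
$t_n\in[j_n,j_n+1]$ with $p_n(t_n)\in\partial U(u_n(t_n))$ and
$|p_n(t_n)|^2\le C/n$. Also $|u_n(t_n)-u_n(j_n)|^2\le C/n$. So the relatively
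compact sequences $u_n(j_n)$ and $u_n(t_n)$ have the same limit points in $E$.
These belong to $S$ because the graph of $\partial\Phi$ is closed. Both
assertions follow.
\end{proof}

We now construct the rate functional. For $A\subset S$ put
\[
\diam A=\sup_{z,w\in A}V(z,w),\qquad
\cH(A)=\inf\Big\{\sum_{n\ge1}\diam A_n:A\subset\bigcup_nA_n,\ A_n\subset S\Big\}.
\]
The content $\cH$ is countably subadditive. A \emph{partition} is a finite
family $\cP$ of disjoint nonempty closed sets with union $S$. Its size is
$\|\cP\|=\sum_{Q\in\cP}\diam Q$. We have
\begin{equation}\label{infP}
\inf_\cP\|\cP\|=\cH(S).
\end{equation}
To see this, enlarge the sets of a cover slightly to make them open in $S$,
extract a finite subcover, and merge overlapping sets. Merging does not
increase the sum of the diameters, and the resulting disjoint open sets are
also closed.

As in \cite{FW}, a $Q$-\emph{graph}, for $Q\in\cP$, consists of one arrow from
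each cell other than $Q$ to another cell, without cycles. Writing $V(A,B)$ for
the infimum of $V$ on $A\times B$, define
\begin{equation}\label{JP}
\begin{gathered}
\cT(Q)=\min_{Q\text{-graphs}}\ \sum_{(Q'\to Q'')}V(Q',Q''),\\
J_\cP(z)=\min_{Q\in\cP}\big[\cT(Q)+V(Q,z)\big]-\min_{Q\in\cP}\cT(Q).
\end{gathered}
\end{equation}

\begin{definition}
Let $\cJ:E\to[0,\infty]$ have infimum $0$, and put
$\Theta(A,B)=\inf\{\cJ(z)+V(z,w):z\in A,\ w\in B\}$. We call $\cJ$
\emph{balanced} if
\begin{align}
\cJ(z)&=\inf_{e\in S}\big[\cJ(e)+V(e,z)\big]&&\text{for all }z\in E,\label{B1}\\
\Theta(A,A')&=\Theta(A',A)&&\text{for every partition }\{A,A'\}.\label{B2}
\end{align}
\end{definition}

\begin{prop}\label{tree}
For every balanced $\cJ$ and every partition $\cP$,
\[
J_\cP-\|\cP\|\le\cJ\le J_\cP+2\|\cP\|.
\]
\end{prop}

\begin{proof}
By \eqref{B1}, $\cJ$ is finite and continuous on $S$, with minimum $0$ there.
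Write $\cJ(Q)=\min_Q\cJ$. If $B$ is a cell or a point of $E$, then
\begin{equation}\label{cell}
\cJ(Q)+V(Q,B)\le\Theta(Q,B)\le\cJ(Q)+V(Q,B)+\diam Q .
\end{equation}
Define $\tau(Q)$ like $\cT(Q)$, with $\Theta$ in place of $V$.

We claim that $\tau$ is constant. Let $A$ be the union of the cells minimizing
$\tau$, and suppose that $A'=S\setminus A$ is not empty. Choose $Q\subset A$
and $Q'\subset A'$ with $\Theta(Q,Q')=\Theta(A,A')$. In an optimal $Q$-graph,
the route from $Q'$ to $Q$ contains an arrow from a cell $Q''\subset A'$ to a
cell in $A$. Its weight is at least $\Theta(A',A)=\Theta(A,A')$. Replacing it
by the arrow $Q\to Q'$ gives a $Q''$-graph of weight at most $\tau(Q)$. This
contradicts $Q''\subset A'$.

Let $\kappa=\tau-\sum_Q\cJ(Q)$. Summing \eqref{cell} over graphs gives
$0\le\kappa+\cJ(Q)-\cT(Q)\le\|\cP\|$ for every $Q$. Since $\min_Q\cJ(Q)=0$, it
follows that $-\|\cP\|\le\min\cT-\kappa\le0$. Hence
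$|\cJ(Q)-\cT(Q)+\min\cT|\le\|\cP\|$. Finally $\cJ(z)=\min_Q\Theta(Q,z)$ by
\eqref{B1}, and \eqref{cell} completes the proof.
\end{proof}

\section{Exponential tightness of invariant measures}

If $Z$ is a stochastic convolution with predictable integrand bounded by
$\sup|\sigma|$, then for some $\gamma>0$ and constants independent of the
integrand,
\begin{equation}\label{tail}
\PP\big(\|Z\|_{C^\gamma([0,1]\times[0,T])}>R\big)\le Ce^{-cR^2},\qquad R>0.
\end{equation}
This standard estimate follows from Burkholder's inequality and the
Garsia--Rodemich--Rumsey lemma; see \cite{S,W}.

\begin{theorem}\label{tight}
For every $L>0$ there is a compact set $F_L\subset E$ such that
$\PP(u_\eps^z(1)\notin F_L)\le e^{-L/\eps^2}$ for all $z\in E$ and
$\eps\le1$. Consequently invariant probability measures exist, and each of
them satisfies $\mu_\eps(E\setminus F_L)\le e^{-L/\eps^2}$.
\end{theorem}

\begin{proof}
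By \eqref{tail} and the boundedness of $b$ on $E$, the function
$w=G*b(u)+\eps Z(u)$ belongs to a fixed compact set $B\subset\cC_1$, outside an
event of probability at most $e^{-L/\eps^2}$. We may assume $w(0)=0$ for all
$w\in B$. For $\delta>0$, cover $B$ by finitely many $\delta$-balls with
centres $G*g_i$, $g_i\in L^2_1$. By \eqref{smooth}, each set
$\{\Gamma(Gz+G*g_i)(1):z\in E\}$ is bounded in $H^1$. So by \eqref{lip} the set
$\{\Gamma(Gz+w)(1):z\in E,\ w\in B\}$ is totally bounded. Let $F_L$ be its
closure. The last assertions follow from the Krylov--Bogolyubov theorem and
from invariance.
\end{proof}

From now on $\mu_\eps$ is any invariant probability measure. Its uniqueness,
proved in \cite{YZ2} for regular walls, is not needed.

\section{Statement of large deviations}

All LDPs have speed $\eps^{-2}$. We begin with finite time intervals, where
the result is analogous to \cite[Theorem 6.1]{Z}.

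\begin{theorem}\label{path}
If $z_\eps\to z$ in $E$, then $u_\eps^{z_\eps}$ satisfies the LDP in
$C([0,T];E)$. The rate function is $I_T$ on paths starting at $z$, and
$\infty$ elsewhere.
\end{theorem}

\begin{proof}
By the criterion of \cite{BDM} it suffices to check two facts. First,
$\{\Psi(z,h,0):|h|_{L^2_T}\le N\}$ is compact for each $N$. Second, if
predictable controls $h_\eps$ in this ball converge in law to $h$ for the weak
topology, then the solutions driven by $\dot W+\eps^{-1}h_\eps$ converge in law
to $\Psi(z,h,0)$. These solutions equal $\Psi(z_\eps,h_\eps,\eps Z_\eps)$,
where $Z_\eps$ satisfies \eqref{tail}. Both facts therefore follow from the
continuity of $\Psi$.
\end{proof}

The next theorem needs only (K), (F1) and (F2).

\begin{theorem}\label{bounds}
For every partition $\cP$, every closed $F\subset E$ and every open
$O\subset E$,
\begin{align*}
\limsup_{\eps\to0}\eps^2\log\mu_\eps(F)&\le-\inf_FJ_\cP+\|\cP\|,\\
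\liminf_{\eps\to0}\eps^2\log\mu_\eps(O)&\ge-\inf_OJ_\cP-2\|\cP\|.
\end{align*}
If $\cH(S)=0$, there is exactly one balanced function $J$. It is given by
\begin{equation}\label{J}
J(z)=\lim_{\|\cP\|\to0}J_\cP(z),
\end{equation}
it has compact level sets, and $(\mu_\eps)$ satisfies the LDP with rate
function $J$.
\end{theorem}

Our main result is the following. Recall that $\Lambda$ was fixed in
\eqref{Lam}.

\begin{theorem}\label{main}
Assume {\rm(K), (F1), (F2)} and one of the following conditions.
\begin{itemize}
\item[{\rm(A)}] $f$, $K_1$ and $K_2$ are of class $C^\infty$. More generally,
for some integer $k\ge1$, $f\in C^k([0,1]\times\R)$,
$K_1,K_2\in C^{k+2}([0,1])$ and $\Lambda<(k+1)^2\pi^2$.
\item[{\rm(B)}] $\Lambda<4\pi^2$.
\item[{\rm(C)}] $f$ does not depend on $x$, and $K_1,K_2$ are constant.
\end{itemize}
Then $\cH(S)=0$, and $(\mu_\eps)$ satisfies the LDP on $E$ with the good rate
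function $J$ of \eqref{J}. That is,
\begin{itemize}
\item[{\rm(i)}] $\limsup_{\eps\to0}\eps^2\log\mu_\eps(F)\le-\inf_FJ$ for every
closed $F\subset E$;
\item[{\rm(ii)}] $\liminf_{\eps\to0}\eps^2\log\mu_\eps(O)\ge-\inf_OJ$ for every
open $O\subset E$.
\end{itemize}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{Z}, $b$ is strictly decreasing in $y$. So (B)
holds and $S=\{0\}$. Then $J=V(0,\cdot)$, which is the rate function found
there.
\end{remark}

\begin{remark}
In general $J\neq V(0,\cdot)$, even when $0\in S$. Let $\sigma=1$. Reversing
time replaces the control $p+\dot u$ by $p-\dot u$, which gives
$2U(z)+V(z,w)=2U(w)+V(w,z)$ on $E\cap H^1$. Also $V(z,S)=0$ by Lemma
\ref{near} and \eqref{quad}. Hence $2(U-\inf U)$ is balanced, and it equals $J$
when $\cH(S)=0$. For walls $\pm1$ and $b(x,y)=y$ on $[-1,1]$ this gives
$J(z)=\int_0^1(z'^2+1-z^2)\,dx$. Thus $J(0)=1$, whereas $V(0,0)=0$.
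\end{remark}

\begin{remark}
Take walls $\pm1$, any admissible $\sigma$, and a smooth $b(y)$ which on
$[-1,1]$ is nonnegative and vanishes exactly on a Cantor set. The constants in
this set are equilibria with distinct values of $U$. Since
$U(w)-U(z)\le\frac12\sup\sigma^2\cdot V(z,w)$, no two of them satisfy
$V(z,w)=V(w,z)=0$. So there are uncountably many classes in the sense of
\cite{FW}, and Theorem \ref{main} applies.
\end{remark}

\section{Lower and upper bounds}

By Theorem \ref{tight} and \cite[Lemma 4.1.23]{DZ}, every sequence
$\eps_n\to0$ has a subsequence along which $\mu_\eps$ satisfies the LDP with a
good rate function $\cJ$. We fix such a subsequence and show that $\cJ$ is
balanced. Let $\bar u_\eps$ be the stationary solution with initial law
$\mu_\eps$.

\begin{lemma}\label{stat}
Along the subsequence, $\bar u_\eps$ satisfies the LDP in $C([0,T];E)$ with the
good rate function $\cJ(u(0))+I_T(u)$. Moreover,
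\begin{equation}\label{dp}
\cJ(z)=\min\{\cJ(u(0))+I_T(u):u(T)=z\},\qquad T>0 .
\end{equation}
\end{lemma}

\begin{proof}
The level sets are images of compact sets under $\Psi(\cdot,\cdot,0)$, so they
are compact. Let $\phi$ be bounded and continuous on $C([0,T];E)$, and put
\[
\phi_\eps(z)=-\eps^2\log\mathbb Ee^{-\phi(u_\eps^z)/\eps^2},\qquad
\phi_0(z)=\inf\{\phi(u)+I_T(u):u(0)=z\}.
\]
By Theorem \ref{path} and Varadhan's lemma, $\phi_\eps(z_\eps)\to\phi_0(z)$
whenever $z_\eps\to z$. So $\phi_0$ is continuous and the convergence is
uniform on compact sets. By exponential tightness and Varadhan's lemma again,
$-\eps^2\log\int e^{-\phi_\eps/\eps^2}d\mu_\eps\to\inf(\cJ+\phi_0)$. This is
the Laplace principle, which implies the LDP \cite[Theorem 1.2.3]{DE}. Since
$\bar u_\eps(T)$ has law $\mu_\eps$, the contraction principle gives
\eqref{dp}.
\end{proof}

\begin{lemma}
The function $\cJ$ satisfies \eqref{B1}.
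\end{lemma}

\begin{proof}
The inequality $\le$ follows from \eqref{dp}. For the converse let
$\cJ(z)<\infty$ and $\rho>0$. Take $n$ from Lemma \ref{near} with
$R=\cJ(z)+1$, and a minimizer $u$ in \eqref{dp} with $T=n+1$. There are
$1\le j\le n$ and $e_\rho\in S$ with $\|z_\rho-e_\rho\|<\rho$, where
$z_\rho=u(j)$. By \eqref{dp} at time $j$, the sum of $\cJ(z_\rho)$ and the
action of $u$ on $[j,n+1]$ is at most $\cJ(z)$. So \eqref{start} gives
\[
\cJ(z_\rho)+V(e_\rho,z)\le\cJ(z)+C(1+\cJ(z))\rho .
\]
Let $\rho\to0$ along a sequence such that $e_\rho\to e\in S$. The lower
semicontinuity of $\cJ$ and $V(e,e_\rho)\to0$ give $\cJ(e)+V(e,z)\le\cJ(z)$.
\end{proof}

\begin{lemma}
The function $\cJ$ satisfies \eqref{B2}.
\end{lemma}

\begin{proof}
By symmetry it suffices to show $\Theta(A,A')\le\Theta(A',A)$. Take $\rho>0$ so
small that the closed $\rho$-neighbourhoods $N,N'$ of $A,A'$ in $E$ are
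disjoint. Put $R=\Theta(A',A)+\rho$, which is finite, and $X_j=\bar u_\eps(j)$.

There is a path from $A'$ to $A$ with $\cJ(u(0))+I_l(u)<R$. We may take its
duration $l$ to be an integer, because waiting at an equilibrium costs nothing.
By Lemma \ref{stat},
\begin{equation}\label{low}
\liminf\eps^2\log\PP(X_0\in N',\,X_l\in N)>-R .
\end{equation}

Let $Y_j=1$ if the sequence $X_j,X_{j+1},\dots$ visits $N\cup N'$ and its first
such visit is in $N$. Let $Y_j=0$ otherwise. The sequence $(Y_j)$ is
stationary, so $\PP(Y_0=0,Y_1=1)=\PP(Y_0=1,Y_1=0)$. The event in \eqref{low}
implies $Y_0=0$ and $Y_l=1$. Hence, for every $n$,
\begin{multline*}
l^{-1}\,\PP(X_0\in N',\,X_l\in N)\le\PP(Y_0=1,\,Y_1=0)\\
\le\sum_{j=1}^n\PP(X_0\in N,\,X_j\in N')
+\PP\big(\dist(X_j,S)\ge\rho,\ 1\le j\le n\big).
\end{multline*}
Choose $n$ from Lemma \ref{near}. By Lemma \ref{stat} the last probability is
at most $e^{-(R+o(1))/\eps^2}$. Comparing with \eqref{low}, we find $j\ge1$ and
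a path $u$ with $u(0)\in N$, $u(j)\in N'$ and $\cJ(u(0))+I_j(u)<R$.

Choose $e_\rho\in A$ and $e'_\rho\in A'$ within distance $\rho$ of $u(0)$ and
$u(j)$. By \eqref{start} and \eqref{quad},
\[
\cJ(u(0))+V(e_\rho,e'_\rho)\le\Theta(A',A)+C\rho,
\]
with $C$ independent of $\rho$. Let $\rho\to0$, using the compactness of $S$,
the lower semicontinuity of $\cJ$ and the continuity of $V$ on $S\times S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
Take a sequence realizing the upper or lower limit in question, and pass to a
subsequence as above. Its rate function is balanced, so Proposition \ref{tree}
gives the two bounds. If $\cH(S)=0$, then \eqref{infP} and Proposition
\ref{tree} show that every balanced function equals the limit \eqref{J}. All
subsequential rate functions therefore coincide, which proves the LDP.
\end{proof}

\section{Structure of the equilibria}

It remains to prove that $\cH(S)=0$ under (A), (B) or (C). For
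$z\in E\cap H^1$ define
\[
\nu_z(\phi)=\int_0^1(z'\phi'-b(z)\phi)\,dx,\qquad\phi\in H^1 .
\]
Then $p\in\partial U(z)$ if and only if $\nu_z-p\,dx$ is a signed measure on
$[0,1]$ that is nonnegative on $\{z<K_2\}$ and nonpositive on $\{z>K_1\}$. In
particular, being an equilibrium is a local property. For $z\in S$, the measure
$\nu_z$ is the force exerted by the walls. It equals $-z''-b(z)$ in $(0,1)$,
and gives masses $-z'(0+)$ and $z'(1-)$ to the endpoints.

Let $\Sigma_z$ be the support of $\nu_z$. The components of
$[0,1]\setminus\Sigma_z$ are the \emph{arcs} of $z$. On each arc, $z$ solves
\begin{equation}\label{ode}
y''+b(x,y)=0 .
\end{equation}
Put $\ell_0=\pi/\sqrt\Lambda$. For a relatively open interval $A\subset[0,1]$,
let $\ell(A)$ be its length plus $\ell_0/2$ for each of the points $0,1$ that it
contains. An arc is \emph{long} if $\ell(A)\ge\ell_0$. The number $r$ of long
arcs satisfies $r\ell_0\le1+\ell_0$, that is,
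\begin{equation}\label{count}
r\le1+\sqrt\Lambda/\pi .
\end{equation}
The next lemma says that each long arc carries one real parameter, and that
these parameters determine the equilibrium locally.

\begin{lemma}\label{local}
Let $z\in S$ have long arcs $A_1,\dots,A_r$, with endpoints $a_i<c_i$. For
every small $\theta>0$ there are $\delta,C>0$ such that the following holds for
all $w,\tilde w\in S$ within distance $\delta$ of $z$.
\begin{itemize}
\item[{\rm(i)}] $w=\tilde w$ outside the windows
$D_i=(a_i-\theta,c_i+\theta)\cap[0,1]$.
\item[{\rm(ii)}] If $w$ and $\tilde w$ solve \eqref{ode} on each
$M_i=[a_i+\theta,c_i-\theta]$, then
\[
\|w-\tilde w\|\le C\sum_{i=1}^r|w(x_i)-\tilde w(x_i)|,\qquad x_i=a_i+2\theta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi(x)=|w(x)-\tilde w(x)|$. Let $B$ be a component of $\{\psi>0\}$, say
with $w>\tilde w$ on $B$. There $\nu_w\le0\le\nu_{\tilde w}$. Testing with
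$\psi1_B$ gives $\int_B\psi'^2\le\Lambda\int_B\psi^2$, so $\ell(B)\ge\ell_0$ by
Poincar\'e's inequality. The same signs give $\psi''\ge-\Lambda\psi$ in $B$,
with $\psi'(0+)\ge0$ if $0\in B$ and $\psi'(1-)\le0$ if $1\in B$.

For $\phi\in C^2$, integration by parts shows that $\nu_w(\phi)$ is continuous
in $w$ for the supremum norm. Thus if $w$ is close to $z$, then near any given
point of $\Sigma_z$ it touches the same wall as $z$. If $w$ and $\tilde w$ touch
the same wall within an interval, then $w-\tilde w$ vanishes somewhere in that
interval. By compactness of $\Sigma_z$, we conclude for small $\delta$ that
\begin{equation}\label{zero}
\psi\text{ has a zero at distance less than }\theta
\text{ from each point of }\Sigma_z .
\end{equation}

(i) Remove from $B$ a piece of length $\theta$ at each endpoint that does not
belong to $B$. By \eqref{zero}, the rest lies in an arc $A$ of $z$, and
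$\ell(A)\ge\ell_0-2\theta$. For small $\theta$ every such arc is long. Hence
$B\subset D_i$ for some $i$.

(ii) Assume $9\Lambda\theta^2\le1$. Let $I\subset[0,1]$ be an interval of length
at most $3\theta$ with endpoints $x',x''$, where $\psi(x')=0$ or
$x'\in\{0,1\}$. Then
\begin{equation}\label{mp}
\sup_I\psi\le2\psi(x'').
\end{equation}
Indeed, $\psi+\frac12\Lambda(\sup_I\psi)(x-x')^2$ is convex on each component
of $I\cap\{\psi>0\}$, and it increases away from $x'$ on a component containing
$x'$. So $\sup_I\psi\le\psi(x'')+\frac12\sup_I\psi$.

Either $a_i\in\Sigma_z$ or $a_i=0$. By \eqref{zero} and \eqref{mp},
$\psi\le2\psi(x_i)$ on $[a_i+\theta,x_i]$. The mean value theorem and
Gronwall's lemma for \eqref{ode} then give $\psi\le C\psi(x_i)$ on $M_i$. For a
component $B\subset D_i$, the set $B\setminus M_i$ consists of at most two
intervals of length at most $2\theta$. Applying \eqref{mp} to them gives
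$\psi\le C\psi(x_i)$ on $B$.
\end{proof}

We use the lemma through the following localization. For each $z\in S$ choose
$\theta$ and $\delta$, as small as we wish, and intervals $M_i'$ with rational
endpoints such that $M_i\subset M_i'\subset A_i$. Call $(M_1',\dots,M_r')$ the
\emph{type} of $z$. There are countably many types. By separability, the
equilibria of one type are covered by countably many of the sets
\begin{equation}\label{patch}
Z(z)=\{w\in S:\ w\text{ has the type of }z,\ \|w-z\|\le\delta\}.
\end{equation}
So it suffices to prove $\cH(Z(z))=0$. Every $w\in Z(z)$ solves \eqref{ode} on
$M_1,\dots,M_r$.

\begin{lemma}\label{cover}
Let $Z\subset S$ and let $t:Z\to\R^d$ be bounded. Suppose that for every
$w\in Z$ and $\gamma>0$ there is $\rho>0$ such that
\[
V(w,\tilde w)+V(\tilde w,w)\le\gamma|t(\tilde w)-t(w)|^d
\]
for all $\tilde w\in Z$ with $|t(\tilde w)-t(w)|\le5\rho$. Then $\cH(Z)=0$.
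\end{lemma}

\begin{proof}
We may take the radii $\rho\le1$. Vitali's lemma gives countably many disjoint
balls $B(t(w_n),\rho_n)$ whose fivefold enlargements cover $t(Z)$. Hence
$\cH(Z)\le2\gamma\sum_n(5\rho_n)^d\le C\gamma$, with $C$ independent of
$\gamma$.
\end{proof}

\begin{prop}\label{two}
The equilibria with at most two long arcs form a set of zero content. In
particular, $\cH(S)=0$ under {\rm(B)}.
\end{prop}

\begin{proof}
Let $z$ have $r\le2$ long arcs. Put $t(w)=(w(x_1),w(x_2))$, with $0$ for a
missing coordinate. Let $Z$ be the closure of $Z(z)$ and $T=t(Z)$, a compact
subset of $\R^2$. By Lemma \ref{local}(ii) and \eqref{quad},
$V(w,\tilde w)\le C|t(w)-t(\tilde w)|^2$ on $Z$. So the part of $Z$ over a
Lebesgue null subset of $T$ has zero content.

Now let $t(w)$ be a density point of $T$, and fix an integer $n$. If
$\beta=|t(\tilde w)-t(w)|$ is small enough, the points dividing the segment
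from $t(w)$ to $t(\tilde w)$ into $n$ equal parts are all within $\beta/n$ of
$T$. We obtain a chain in $Z$ of $n$ steps, each of cost at most
$C(3\beta/n)^2$ in either direction. Hence
$V(w,\tilde w)+V(\tilde w,w)\le C\beta^2/n$, and Lemma \ref{cover} applies to
the part of $Z$ over the density points.

Under (B), inequality \eqref{count} gives $r\le2$ for every equilibrium.
\end{proof}

\section{Regular walls}

In this section $K_1,K_2\in C^2$, and $q_j=-K_j''-b(K_j)$. We first recall the
regularity of equilibria. Near an interior contact point with $K_1$, the
function $z-K_1$ is nonnegative and its second derivative is bounded above.
Hence it is differentiable, with derivative $0$, at every contact point. Off
the contact set its second derivative is bounded. The same holds at $K_2$. It
follows that $S$ is bounded in $C^{1,1}([0,1])$, and that
\begin{equation}\label{force}
\nu_z=\big(q_11_{\{z=K_1\}}+q_21_{\{z=K_2\}}\big)\,dx\quad\text{in }(0,1).
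\end{equation}
In particular, uniform convergence in $S$ implies convergence in $C^1([0,1])$.

We also need a bound along curves of approximate equilibria. Let $(\zeta_s)$ be
a Lipschitz curve in $E$, parametrized by an interval of length $\beta$, with
ends $\zeta$ and $\tilde\zeta$. Suppose that each $\partial U(\zeta_s)$ contains
an element of norm at most $\rho$. Cutting the curve into $n$ pieces,
\eqref{quad} bounds $V(\zeta,\tilde\zeta)$ and $V(\tilde\zeta,\zeta)$ by
$Cn(\beta/n+\rho)^2$. Optimizing in $n$ gives
\begin{equation}\label{chain}
V(\zeta,\tilde\zeta)+V(\tilde\zeta,\zeta)\le C(\beta\rho+\rho^2).
\end{equation}

\begin{prop}\label{smoothcase}
Under {\rm(A)}, $\cH(S)=0$.
\end{prop}

\begin{proof}
For $C^\infty$ data choose $k$ with $\Lambda<(k+1)^2\pi^2$. By \eqref{count},
every equilibrium has at most $k+1$ long arcs.

\emph{Step 1: degenerate solutions.} Identify a solution $y$ of \eqref{ode} on
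$[0,1]$ with $(y(0),y'(0))\in\R^2$. Let $Y^j_s$ be the solution tangent to
$K_j$ at $x=s$. The curve $s\mapsto Y^j_s$ is $C^k$. Its derivative solves the
linearized equation with Cauchy data $(0,-q_j(s))$ at $x=s$. So the derivative
is nonzero where $q_j\ne0$, and
\begin{equation}\label{Y}
|Y^j_s-Y^j_{\tilde s}|\le C\int_s^{\tilde s}|q_j(x)|\,dx,\qquad s<\tilde s .
\end{equation}
Call $y$ \emph{degenerate} in either of two situations:
\begin{itemize}
\item $y=Y^j_s$ for some $j$ and $s$ with $q_j(s)=0$;
\item $y(e)=K_j(e)$ and $y'(e)\in\{0,K_j'(e)\}$ for some $j$ and some
$e\in\{0,1\}$.
\end{itemize}
Only finitely many solutions are of the second kind. For $w\in S$, let $y_i(w)$
be the solution that agrees with $w$ on its $i$th long arc. We include in the
type of $w$ the list of those $i$ for which $y_i(w)$ is degenerate.

\emph{Step 2: reduction to one window.} Fix $z$, and let $Z=Z(z)$ be as in
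\eqref{patch}. By \eqref{force}, $\nu_z$ has no atoms in $(0,1)$. So the long
arcs have disjoint closures, and for small $\theta$ so do the windows $D_i$. By
Lemma \ref{local}(i), we can pass from $w\in Z$ to $\tilde w\in Z$ by changing
one window at a time. The intermediate functions are equilibria, and both parts
of Lemma \ref{local} apply to them.

Fix $i$. We shall divide $Z$ into finitely many classes and define on each a
bounded real parameter $t_i$ with two properties.
\begin{itemize}
\item[(a)] Within a class, $t_i(w)$ determines $y_i(w)$. By Lemma
\ref{local}(ii) it then determines $w$ on $D_i$.
\item[(b)] Suppose that $t_i(w)$ is not isolated among the values of $t_i$ on
the class. Then, for $\tilde w$ in the class, changing the $i$th window from
$w$ to $\tilde w$ or back has $V$-cost $o(|t_i(\tilde w)-t_i(w)|^{k+1})$,
uniformly in the contents of the other windows.
\end{itemize}
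This suffices. On an intersection of classes, one for each $i$, Lemma
\ref{cover} applies with $d=k+1$ and $t=(t_1,\dots,t_r,0,\dots,0)$. To prove
(b) we use a consequence of Taylor's formula:
\begin{equation}\label{flat}
\begin{gathered}
\text{if }F\in C^k\text{ vanishes on }T\subset\R
\text{ and }t\in T\text{ is not isolated in }T,\\
\text{then }F(s)=o(|s-t|^k)\text{ as }s\to t .
\end{gathered}
\end{equation}

Suppose first that $y_i(z)$ is degenerate, so that $y_i(w)$ is degenerate for
all $w\in Z$. Each solution of the second kind defines a class, on which we put
$t_i=0$. The other $w$ form two classes, $j=1,2$, on which we choose $t_i(w)$
with $y_i(w)=Y^j_{t_i(w)}$ and $q_j(t_i(w))=0$. By \eqref{flat} and \eqref{Y},
$|y_i(\tilde w)-y_i(w)|=o(|t_i(\tilde w)-t_i(w)|^{k+1})$. Lemma \ref{local}(ii)
and \eqref{quad} give (b).

From now on $y=y_i(z)$ is not degenerate, and we write $a,c$ for $a_i,c_i$. We
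take $\theta$, and then $\delta$, small enough for the statements below.

\emph{Step 3: the ends of the arc.} At the left end there are three
possibilities. We describe contact with $K_1$; contact with $K_2$ is symmetric.

1. Let $a>0$. Then $y=Y^1_a$, and $q_1(a)>0$ by \eqref{force} and
nondegeneracy. For $w\in Z$, the function $w-K_1$ has positive second
derivative on $[a-2\theta,a+2\theta]$ wherever it is not zero. It is therefore
convex there, and its zero set is an interval. For $w=z$ this interval is
$[a-2\theta,a]$, and it lies in $\Sigma_z$. As in the proof of Lemma
\ref{local}, $w$ touches $K_1$ near both of its ends. So there is $s$ close to
$a$ with $w=K_1$ on $[a-\frac32\theta,s]$ and $w=Y^1_s$ on $[s,a+2\theta]$. Put
$y^-_s=Y^1_s$.

2. Let $a=0$, with $z(0)$ strictly between the walls. Then each $w\in Z$ agrees
on $[0,2\theta]$ with the solution $y_s^-$ having data $(s,0)$ at $0$, where
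$s=w(0)$.

3. Let $a=0$ and $z(0)=K_1(0)$. Then $K_1'(0)<z'(0)<0$ by nondegeneracy. By
closeness in $C^1$, each $w\in Z$ has $w'(0)<0$, which forces $w(0)=K_1(0)$,
and $w-K_1$ is strictly increasing on $[0,2\theta]$. So $w$ agrees there with
the solution $y_s^-$ having data $(K_1(0),s)$ at $0$, where $s=w'(0)$.

In all cases $s\mapsto y^-_s$ is a $C^k$ curve with nonzero derivative, and
$y_i(w)=y^-_s$ for a value $s=:t_i(w)$ close to $s_0=t_i(z)$. This gives (a).
Let $\hat y^-_s$ be $y^-_s$, replaced in case 1 by the wall to the left of $s$.
For \emph{every} $s$ near $s_0$, the function $\hat y_s^-$ lies between the
walls and satisfies the equilibrium conditions on $D_i\cap[0,a+2\theta]$.

The right end gives families $y^+_s$ and $\hat y^+_s$ in the same way. Choose a
coordinate of $\R^2$ in which $y^+_s$ has nonzero derivative. By the inverse
function theorem there is a $C^k$ function $\kappa$ such that $y^-_s$ and
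$y^+_{\kappa(s)}$ agree in this coordinate. The mismatch
\[
\Delta(s)=y^-_s-y^+_{\kappa(s)}\in\R^2
\]
is $C^k$, and it vanishes at $t_i(w)$ for all $w\in Z$.

\emph{Step 4: the interior of the arc.} If $y$ touches $K_j$ at $x\in(a,c)$,
then $y=Y^j_x$, and so $(y-K_j)''(x)=q_j(x)\ne0$. Such points are isolated, and
by Step 3 they lie in $(a+2\theta,c-2\theta)$. So there are finitely many.
Surround them by small disjoint closed intervals $B_l$. Let $m_l(s)$ be the
minimum over $B_l$ of $y^-_s-K_1$ or of $K_2-y^-_s$, according to the wall
touched. The minimum is nondegenerate, so $m_l$ is $C^k$ near $s_0$ by the
implicit function theorem. For $w\in Z$ we have $m_l(t_i(w))\ge0$. Divide $Z$
into classes according to the set of those $l$ for which $m_l(t_i(w))=0$.

Let $\chi$ be a smooth cutoff, equal to $1$ to the left of $c-2\theta$ and to
$0$ to the right of $c-\theta$. Let $\chi_l\ge0$ be smooth, equal to $1$ on
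$B_l$, with slightly larger, disjoint supports. Define on $D_i$
\[
\zeta_s=\chi\,\hat y^-_s+(1-\chi)\,\hat y^+_{\kappa(s)}
+\sum_l\pm\,m_l(s)^-\chi_l ,
\]
where $m^-=\max(-m,0)$ and the sign is $+$ for $K_1$ and $-$ for $K_2$. Outside
$D_i$, let $\zeta_s$ be any of the intermediate equilibria of Step 2.

For $s$ near $s_0$ we have $\zeta_s\in E$. Indeed, the last sum corrects any
crossing of a wall in $B_l$, and on the rest of $M_i$ the function $y$ stays at
a positive distance from the walls. The curve $s\mapsto\zeta_s$ is Lipschitz,
and $\zeta_{t_i(w)}=w$ on $D_i$ for $w\in Z$. The equilibrium conditions hold
outside $M_i$, so
\[
p_s=-1_{M_i}\big(\zeta_s''+b(\zeta_s)\big)\in\partial U(\zeta_s).
\]
Since $y^-_s$ and $y^+_{\kappa(s)}$ solve \eqref{ode},
\[
|p_s|\le C\Big(|\Delta(s)|+\sum_lm_l(s)^-\Big).
\]
Let $t=t_i(w)$ be as in (b). If $m_l(t)>0$, then $m_l^-$ vanishes near $t$. The
other functions $m_l$, and $\Delta$, vanish at all values of $t_i$ on the class
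of $w$. So \eqref{flat} gives $|p_s|=o(|s-t|^k)$. Now \eqref{chain}, on the
interval between $t$ and $t_i(\tilde w)$, proves (b).
\end{proof}

\begin{prop}\label{auto}
Under {\rm(C)}, $\cH(S)=0$.
\end{prop}

\begin{proof}
An equilibrium that touches no wall has a single arc, and Proposition \ref{two}
applies. Let $z\in S$ touch a wall. Then $z'=0$ at every contact point. At $0$
and $1$ this follows by combining the constraint with the sign of $\nu_z$.

Let $Y_j$ solve \eqref{ode} with data $(K_j,0)$ at $0$. On each component of
$\{K_1<z<K_2\}$ we have $z(x)=Y_j(|x-x_0|)$, where $x_0$ is an endpoint at which
$z=K_j$. The solution $Y_j$ is then nonconstant, so the zeros of $Y_j'$ are
isolated. Since $z'$ also vanishes at the other endpoint, the length of the
component is a positive zero of $Y_j'$.

Thus $z$ consists of finitely many pieces, taken from a countable list, and of
possibly degenerate intervals on which it lies on a wall. Fix the sequence of
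pieces and walls; there are countably many choices. The lengths of the contact
intervals then determine $z$, in a Lipschitz way. A convex combination of two
admissible vectors of lengths is admissible, because the sign condition on a
contact interval involves only the constant $b(K_j)$. By \eqref{chain} with
$\rho=0$, $V$ vanishes on each of these countably many families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{smoothcase}, \ref{two} and \ref{auto} give $\cH(S)=0$ under
(A), (B) and (C) respectively. Theorem \ref{bounds} then gives the LDP.
\end{proof}

\end{document}
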